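\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\square}
\newcommand{\uSdim}{\overline{\mathbb{S}\mathrm{dim}}\,}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
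\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Global dimension of Fukaya categories of surfaces]{Global dimension of partially wrapped Fukaya categories of surfaces with stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global dimension of a triangulated category is the infimum of the global dimensions of its Bridgeland stability conditions. We compute it for every smooth and proper partially wrapped Fukaya category of a graded surface. Chang, Elagin and Schroll asked whether it always equals the upper Serre dimension. We prove that it does outside two explicit families, and give its exact value in these families. Equality fails in every positive genus, it fails for some finite dimensional algebras, and the difference can be arbitrarily large. We also decide which of these categories have a tilting object, and find the least global dimension of an algebra derived equivalent to a given gentle algebra of finite global dimension.
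\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The global dimension of an algebra is not a derived invariant. Ikeda and Qiu \cite{IQ23,Q23} used stability conditions \cite{B07} to define a substitute that is. For a stability condition $\sigma=(Z,\mathcal P)$ on a triangulated category $\mathcal T$, put
\begin{gather*}
\gldim\sigma=\sup\{\phi'-\phi\mid \Hom(\mathcal P(\phi),\mathcal P(\phi'))\neq0\},\\
\gldim\mathcal T=\inf_\sigma\gldim\sigma .
\end{gather*}
Another substitute is the upper Serre dimension $\uSdim\mathcal T$ of Elagin and Lunts \cite{EL21}, the slope at $+\infty$ of the entropy of the Serre functor. Kikuta, Ouchi and Takahashi \cite[Theorem 4.2]{KOT21} proved that $\uSdim\mathcal T\le\gldim\mathcal T$ if $\mathcal T$ is smooth and proper. Equality means that the asymptotic rate at which the Serre functor raises phases is also, for well chosen stability conditions, almost a bound for a single step. For the case of projective varieties, see \cite{WZ26}.

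Chang, Elagin and Schroll \cite{CES25} computed the Serre dimensions of partially wrapped Fukaya categories of surfaces, and asked whether equality holds for every surface. It holds for discs and annuli by work of Qiu \cite{Q23,Q25}, and for the nodal quiver \cite{NST25}. In this paper we answer the question by computing the global dimension in all cases.

We use the following notation. Let $\Sigma$ be a compact connected oriented surface of genus $g$, other than a disc, with boundary components $\partial_1,\dots,\partial_b$. Let $M$ be a set of stops with $m_i\ge1$ stops on $\partial_i$ and none in the interior, and let $m=\sum m_i$. Let $\eta$ be a line field, let $\omega_i$ be the winding number of $\partial_i$, and put $n_i=m_i-\omega_i$. The partially wrapped Fukaya category $\W=\W(\Sigma,M,\eta)$ is taken over an algebraically closed field of characteristic zero. Since $\sum\omega_i=2\chi(\Sigma)\le0$, the formula of \cite[Theorem 2]{CES25} reads
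\[
\uSdim\W=\mu,\qquad\text{where}\qquad \mu:=\max_i\frac{n_i}{m_i}\ge1 .
\]
The line field is \emph{orientable} if it is spanned by a vector field. If $g=1$ and all $\omega_i=-2$, then $\eta$ extends to the closed torus, and the winding numbers of the non-separating simple closed curves generate a subgroup $\rho\Z\subset\Z$ with $\rho\ge0$.

\begin{theoremintro}\label{thm:main1}
The global dimension of $\W=\W(\Sigma,M,\eta)$ is as follows.
\begin{enumerate}
\item If $g\ge2$, $b=1$, the line field is orientable and $m$ divides $2g-1$, then
\[\gldim\W=\uSdim\W+\frac1m .\]
\item If $g=1$ and all $\omega_i=-2$, then
\[\gldim\W=\max\Big\{\uSdim\W,\ 1+\frac{\rho+b}{m}\Big\},\]
unless $m=1$ and $\rho=0$, when $\W$ has no stability condition.
\item In all other cases $\gldim\W=\uSdim\W$.
\end{enumerate}
\end{theoremintro}

The absence of stability conditions in (2) is due to Haiden and Wu \cite{HW25}. By \cite{HKK17,LP20}, the theorem applies to $\per(A)$ for every connected, smooth and proper graded gentle algebra $A$ that is not derived equivalent to a hereditary algebra of type $\mathbb A$. The pairs $(m_i,n_i)$ form the AG-invariant of $A$. This invariant determines the Serre dimensions, but by Theorem~\ref{thm:main1} it does not determine the global dimension.

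\begin{corollaryintro}[Examples~\ref{ex:two} and~\ref{ex:directed}]
Among smooth and proper categories that admit a stability condition, the difference $\gldim-\uSdim$ is unbounded. It is positive for the derived category of some finite dimensional algebra whose quiver has no oriented cycles.
\end{corollaryintro}

\begin{remarkintro}
The closest earlier work is \cite{Q25}, where $\gldim\sigma$ is expressed through angles on a flat surface. That expression is our starting point, and we reprove it as Lemma~\ref{lem:angle}. The abstract of the arXiv version of \cite{Q25} also states that $\gldim\W$ is one of certain critical values, which in our notation are among the ratios $n_i/m_i$. Together with \cite{KOT21,CES25}, this would give equality for all surfaces. Parts (1) and (2) show that the statement needs further hypotheses, and we do not use it.
\end{remarkintro}

The same methods solve the corresponding problem for the global dimension of algebras.

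\begin{theoremintro}\label{thm:main2}
Let $D\ge1$ be an integer. The category $\W$ has a tilting object whose endomorphism algebra has global dimension at most $D$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $0\le n_i\le Dm_i$ for all $i$.
\item[(b)] If $b=1$ and $\eta$ is orientable, then $m\ge2$, and either $n_1<Dm$ or $D$ is even.
\item[(c)] If $g=1$ and all $\omega_i=-2$, then $\rho\le m+b-\sum_i\lceil n_i/D\rceil$.
\end{enumerate}
\end{theoremintro}

Jin, Schroll and Wang \cite{JSW23} determined when $\W$ has a silting object. Taking $D$ large, and then taking $D$ minimal, we obtain the following.

\begin{corollaryintro}\label{cor:tilting}
\leavevmode
\begin{enumerate}
\item The category $\W$ has a tilting object if and only if all $n_i\ge0$, with two exceptions. There is none if $m=1$ and $\eta$ is orientable, and there is none if $g=1$, all $\omega_i=-2$ and $\rho>m$.
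\item Let $A$ be an ungraded gentle algebra with surface $(\Sigma,M,\eta)$. The least global dimension of an algebra derived equivalent to $A$ is $\mu+1$ in case (1) of Theorem~\ref{thm:main1}, and $\lceil\mu\rceil$ in case (3). In case (2) it is the least integer $D\ge\mu$ satisfying (c).
\end{enumerate}
\end{corollaryintro}

The two theorems are linked by an averaging formula. Almost every rotation of a stability condition has a heart described by a graded ribbon graph, and the angles that compute $\gldim\sigma$ are averages of integers attached to these graphs. Two combinatorial obstructions then give all the lower bounds. For the upper bounds we construct flat surfaces with very few stops, and add the remaining stops by inserting short edges.

\section{Preliminaries}

\subsection{Graded surfaces}

All angles and winding numbers are measured in units of $\pi$, and left turns count positively. The boundary is oriented so that $\Sigma$ lies on its left. We write $w(\gamma)$ for the winding number of a closed curve $\gamma$. The \emph{order} of $\partial_i$ is
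\[o_i=-\omega_i-2=n_i-m_i-2 .\]
By the Poincar\'e--Hopf theorem, $\sum o_i=4g-4$.

If $g=1$, choose simple closed curves $\alpha,\beta$ whose classes form a basis of the homology of the closed torus, and put
\[\rho=\gcd(w(\alpha),w(\beta),o_1,\dots,o_b).\]
The line field is orientable exactly when $\rho$ is even. If all $o_i=0$, then on non-separating simple closed curves $w$ is given by a homomorphism from the homology of the closed torus onto $\rho\Z$.

If $\eta$ is orientable, the intersection form on $H_1(\Sigma,\Z/2)$ has a quadratic refinement $q$ with $q(\gamma)=w(\gamma)/2+1$ for simple closed curves $\gamma$. If moreover all $o_i$ are divisible by $4$, then $q$ descends to the closed surface and has an Arf invariant.

\begin{theorem}[{\cite[Section 1.2]{LP20}}]\label{thm:LP}
Two line fields on $\Sigma$ are equivalent, up to homotopy and diffeomorphisms fixing the boundary, if and only if they have the same orders $o_i$ and the following holds.
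\begin{enumerate}
\item If $g=1$, they have the same $\rho$.
\item If $g\ge2$, both or neither are orientable, and their Arf invariants agree when defined.
\end{enumerate}
\end{theorem}

By a \emph{type} we mean a triple $(\Sigma,M,\eta)$ up to diffeomorphism and homotopy of $\eta$.

\subsection{Stability conditions and flat structures}

Place a point, called a \emph{vertex}, on each boundary segment between consecutive stops. Thus $\partial_i$ carries $m_i$ vertices. A \emph{flat structure} is an atlas on the interior of $\Sigma$, with transition maps $z\mapsto\pm z+c$, that satisfies two conditions. Its horizontal line field is homotopic to $\eta$, and its metric completion is obtained by adding the vertices as cone points of infinite angle. A \emph{saddle connection} is a straight segment whose two ends are vertices, possibly equal, and which has no vertex in its interior.

Stability conditions are assumed to have the support property with respect to $K_0(\W)$.

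\begin{theorem}[{\cite[Section 5]{HKK17}, \cite[Theorem 2]{T22}}]\label{thm:HKK}
A flat structure, together with a homotopy from its horizontal line field to $\eta$, defines a stability condition on $\W$. Its stable objects are the graded saddle connections and the graded closed geodesics with rank one local systems, and their phases are their directions. Every stability condition on $\W$ arises in this way.
\end{theorem}

The rays leaving a vertex $p$ are parametrized counterclockwise by their direction in $\R$, the horizontal rays having integer directions. Let $\alpha_p$ and $\beta_p$ be the least and the greatest direction of a saddle connection at $p$; they exist by Lemma~\ref{lem:chain} below. Put
\[\theta_p=\beta_p-\alpha_p .\]
This angle does not change when the flat structure is rotated.

\begin{lemma}[cf.\ \cite{Q25}]\label{lem:angle}
The stability condition $\sigma$ of a flat structure satisfies
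\[\max_p\theta_p\le\gldim\sigma\le\max\{1,\max_p\theta_p\}.\]
\end{lemma}

\begin{proof}
It suffices to consider morphisms $X\to X'$ between stable objects, of phases $\phi$ and $\phi'$. Geodesics bound no bigons, so they are in minimal position. By \cite[Theorem 3.3]{OPS18} (see also \cite[Section 2.2]{T22}), their oriented intersections give a basis of $\Hom^\bullet(X,X')$, apart from identities and the degree one self-extension of a closed curve. These last morphisms contribute $0$ and $1$ to $\gldim\sigma$.

An interior intersection has degree $\lceil\phi-\phi'\rceil$, see \cite[Section 2.2]{HKK17}. If this is zero, then $\phi'-\phi<1$. An intersection at a vertex, where the two ends enclose an angle $\vartheta$, has degree $\phi-\phi'+\vartheta$. After a shift of $X'$ it contributes exactly $\vartheta$. The largest such angle at $p$ is $\theta_p$.
\end{proof}

\subsection{Word graphs}\label{sec:words}

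Suppose that no saddle connection is horizontal. This holds for all but countably many rotations of a given flat structure. By \cite[Section 2.4]{HKK17}, the horizontal rays from the vertices cut the surface into half-planes and finitely many strips. Each strip has one vertex on each of its two boundary lines. The segments joining these pairs of vertices are the edges of a graph onto which the surface retracts.

At a vertex, the directions in $(j,j+1)$ form the \emph{slot} $j\in\Z$. Each slot belongs to a strip or to a half-plane. We write the name of the edge in the first case and a blank $\bl$ in the second, and discard the blanks before the first edge and after the last. The result is an S-graph in the sense of \cite{HKK17}, in the following notation.

\begin{definition}
A \emph{word graph} is a finite collection of words in letters and blanks, one word for each vertex. Every word begins and ends with a letter, every letter occurs exactly twice in the collection, and the graph whose edges are the letters is connected. The \emph{span} $\Theta_p$ of a vertex $p$ is the length of its word minus one.
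\end{definition}

Conversely, take a word graph and a number $Z(e)$ in the upper half-plane for every edge $e$. Gluing half-planes and strips with diagonals $Z(e)$, as the words prescribe, gives a flat structure. Its type does not depend on $Z$, so we can read it off with all $Z(e)=\ii:=\sqrt{-1}$.

A path in the graph that reaches a vertex in slot $j$ and leaves it in slot $j'\ne j$ turns there by
\begin{equation}\label{eq:turn}
j'-j-\sgn(j'-j).
\end{equation}
The winding number of a cycle is the sum of these terms.

An \emph{inner corner} $(x|y)$ is a pair of consecutive letters of a word, together with the blanks between them. Each word also has an \emph{outer corner}, which goes from its last letter to its first. The \emph{successor} of $(x|y)$ is the corner that starts with the other occurrence of $y$. The boundary components are the cycles of the successor map, and a vertex lies on the component that contains its outer corner.

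A curve parallel to the boundary turns at an inner corner by the number of blanks in it, and at the outer corner of $p$ by $1-\Theta_p$. Hence, if $E_i$ is the number of blanks in the corners of $\partial_i$, then
\begin{equation}\label{eq:boundary}
\omega_i=E_i+\sum_{p\in\partial_i}(1-\Theta_p),\qquad\text{that is,}\qquad
\sum_{p\in\partial_i}\Theta_p=n_i+E_i .
\end{equation}
Note that a blank in the word of $p$ need not belong to the boundary component of $p$.

\section{Main results}

\subsection{Key technical results}

We first express the angles $\theta_p$ through word graphs. Define the \emph{initial chain} $e_1,\dots,e_l$ of a vertex $p$ as follows. Leave $p$ along its first edge $e_1$. On arriving at a vertex in slot $j$, continue along the edge in slot $j+1$, and stop if there is none. This follows the successor map, so it stops at the next outer corner at the latest. The \emph{final chain} of $p$ starts with its last edge and uses $j-1$ in place of $j+1$.

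\begin{lemma}\label{lem:chain}
Let $j$ be the slot of the first edge at $p$, and put $z_k=Z(e_1)+\dots+Z(e_k)$. Then
\[\alpha_p=j+\min_{1\le k\le l}\arg z_k .\]
The same formula gives $\beta_p$, with the last slot, the final chain and the maximum. If at every vertex the directions of consecutive edges differ by at least $1$, then $\theta_p$ is the angle between the first and the last edge at $p$.
\end{lemma}

\begin{proof}
Rays in earlier slots stay in half-planes. Stack the strips of $e_1,\dots,e_l$ in the plane, with $p$ at the origin. They are glued along the half-lines $z_k+\R_{>0}$, and the last of these half-lines borders a half-plane. A ray whose argument is smaller than every $\arg z_k$ crosses all the half-lines and never leaves that half-plane. The ray with argument $\min\arg z_k$ ends at a vertex. This proves the formula for $\alpha_p$, and $\beta_p$ is symmetric.

Under the last hypothesis, $\arg Z(e_k)$ is non-decreasing along initial chains and non-increasing along final chains. So the extrema are attained at $k=1$.
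\end{proof}

For almost every $\psi\in[0,1]$, declaring the direction $\psi$ to be horizontal gives a word graph. Denote its spans by $\Theta_p(\psi)$, and write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:average}
For every integer $a$ one has
\[(\theta_p-a)_+=\int_0^1(\Theta_p(\psi)-a)_+\,d\psi .\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, $\alpha_p$ lies in the slot of the first edge and $\beta_p$ in the slot of the last. So $\Theta_p(\psi)$ is the number of points of $\psi+\Z$ in $[\alpha_p,\beta_p]$. Its mean is $\theta_p$, and it takes only the values $\lfloor\theta_p\rfloor$ and $\lceil\theta_p\rceil$. The function $t\mapsto(t-a)_+$ is affine between these two values.
\end{proof}

The next lemma is the source of both exceptional families.

\begin{lemma}\label{lem:obstruction}
Consider a word graph of type $(\Sigma,M,\eta)$.
\begin{enumerate}
\item If $b=1$, the line field is orientable and there are no blanks, then some span is even.
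\item If $g=1$ and all $o_i=0$, then $\sum_p(\Theta_p-1)_+\ge\rho+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient the horizontal foliation. Each slot then points either up or down. The two kinds alternate along a word, and the two ends of an edge are of opposite kinds. If all spans are odd, then the two letters of every corner, inner or outer, are of opposite kinds. The successor map therefore preserves the kind of the first letter of a corner. Both kinds occur, so $b\ge2$.

(2) Put $t_i=\sum_{p\in\partial_i}(\Theta_p-1)_+$. The turns at the corners of $\partial_i$ add up to $\omega_i=-2$. The negative ones add up to $-t_i$, so the positive ones add up to $t_i-2$. In particular $t_i\ge2$, which settles the case $\rho=0$. Moreover, the total turn over any set of corners of $\partial_i$ lies in $[-t_i,t_i-2]$.

Let $\rho>0$. Collapse each boundary component to a point. The horizontal middle lines of the strips become the edges of the dual graph, which cuts the closed torus into discs. Its simple cycles therefore generate the homology of the torus. One of them is non-separating and has non-zero winding number, hence winding number at least $\rho$ in absolute value.

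Represent this cycle by a simple closed curve in $\Sigma$ as follows. The curve runs along a middle line until it is close to a boundary component $\partial_i$. It then turns left by a right angle, runs parallel to $\partial_i$, and turns left by a right angle onto the next middle line of the cycle. The middle lines contribute nothing to the winding number. The visit to $\partial_i$ contributes a number in $1+[-t_i,t_i-2]$, which has absolute value at most $t_i-1$. Each $\partial_i$ is visited at most once, so $\rho\le\sum_i(t_i-1)$.
\end{proof}

We turn to constructions. Each of the following moves replaces the word of one vertex $p$ by one or two words, the first of which is the new word of $p$. The letters $e,f,x,y$ are new. The subwords $u,v,u'$ may be empty, and $|v|$ is the length of $v$, blanks included.
\[
\begin{array}{lrcll}
S: & uv&\mapsto& ue,\quad ev; &\\
L: & u\,\bl\, u'&\mapsto& ueu',\quad e; &\\
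H_r\ (r\ge1): & uvu'&\mapsto& u\,xy\,v\,xy\,u', & |v|=r-1;\\
B_o\ (o\ge-1): & uvu'&\mapsto& ueu',\quad fevf, & |v|=o+1;\\
B_{-2}: & u&\mapsto& uef,\quad ef; &\\
B_o\ (o\le-3): & u&\mapsto& ufe\,\bl^{-o-3}f,\quad e. &
\end{array}
\]
In the move $S$ with $v$ empty, we also allow blanks to be appended to $u$. The moves $H_r$ and $B_o$ are modelled on the operations of bubbling a handle and breaking up a zero in \cite{KZ03}.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item The moves $S$ and $L$ do not change $(\Sigma,\eta)$. The move $S$ adds a vertex to the boundary component of $p$, and $L$ adds a vertex to the component that contained the blank.
\item The moves $H_r$ and $B_o$ preserve the old boundary components, their vertices and the numbers $E_i$.
\item The move $B_o$ preserves the genus and subtracts $o$ from $\Theta_p$. It creates a boundary component of order $o$ with one vertex, whose span is $(o+3)_+$.
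\item The move $H_r$ adds $1$ to the genus and $4$ to $\Theta_p$. The loops $x,y$ cross once and have winding number $r$. If $r$ is even, orientability is preserved, and the Arf invariant, if defined, changes by $r/2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contracting $e$ recovers the old ribbon graph, and by \eqref{eq:turn} its cycles keep their winding numbers. For $S$, the two outer corners are consecutive. For $L$, the new outer corner is the successor of $(u|e)$.

(2) We follow the successor map. Under $H_r$, the corners at the two ends of $v$ are replaced by the sequences
\[(u|x),(x|y),(y|v)\qquad\text{and}\qquad(v|x),(x|y),(y|u').\]
Under $B_o$ with $o\ge-1$, they are replaced by
\[(u|e),(e|v)\qquad\text{and}\qquad(v|f),(f|e),(e|u').\]
If the two ends of $v$ lie in the same corner, the two sequences join into one. Under $B_{-2}$ the outer corner is replaced by $(u|e),(e|f),(f|u)$, and under $B_o$ with $o\le-3$ by $(u|f),(f|u)$. In each case a sequence contains the same blanks as the corner it replaces. It contains the outer corner of $p$ exactly when the replaced corner was outer.

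(3) The corners not listed above form one new cycle, which contains the outer corner of the new vertex. Its order is $o$ by \eqref{eq:boundary}. We have added one vertex, two edges and one boundary component, so the genus is unchanged.

(4) The first two sentences follow from (2) and \eqref{eq:turn}. Let $c$ be a simple cycle of the old graph. Put $\iota=1$ if $c$ passes through $p$ and exactly one of its two letters there lies in $v$, and put $\iota=0$ otherwise. Then $c\cdot x=c\cdot y=\iota$ modulo $2$, and $w(c)$ changes by $2\iota$ modulo $4$. So orientability is preserved if $r$ is even. In the orientable case, the new quadratic form $q'$ satisfies
\[q'(c)=q(c)+\iota,\qquad q'(x)=q'(y)=r/2+1,\qquad q'(x+y)=1 .\]
Thus $c\mapsto c+(c\cdot x)(x+y)$ is an isometry from the old quadratic space onto the orthogonal complement of $x,y$. The Arf invariant changes by $q'(x)q'(y)=r/2+1$.
\end{proof}

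For positive integers $c_1,\dots,c_l$, the \emph{necklace} $N(c_1,\dots,c_l)$ has the words
\[x_iy_i\,\bl^{c_i-1}x_{i+1}y_{i+1},\qquad i\in\Z/l .\]
Its boundary components are the cycles
\[(y_{i+1}|x_i),\ (x_i|y_i),\ (y_i|x_{i+1}),\ (x_{i+1}|y_{i+1}).\]
The $i$-th one has a single vertex, of span $c_i+2$, and $c_i-1$ blanks. So all orders are zero and $g=1$. In the homology of the closed torus, these cycles identify the classes $x_i-y_i$ with each other. Hence $x_1x_2\cdots x_l$ and $y_1x_2\cdots x_l$ form a basis. Both have winding number $\sum c_i$, and therefore $\rho=\sum c_i$.

Call a word graph \emph{optimal} if each $\partial_i$ has a single vertex, of span $(o_i+3)_+$. By \eqref{eq:boundary}, a single vertex on $\partial_i$ cannot have a smaller span.

\begin{proposition}\label{prop:optimal}
The pair $(\Sigma,\eta)$ has an optimal word graph, unless one of the following holds:
\begin{enumerate}
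\item[(i)] $g=1$, all $o_i=0$ and $\rho>b$;
\item[(ii)] $b=1$, the line field is orientable, and either $g\ge2$, or $g=1$ and $\rho=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:LP} it suffices to produce the right invariants. We use induction on $g$.

\textbf{Case 1:} $g=0$. Here $b\ge2$ and $\sum o_i=-4$, so we may assume that $o_1\ge-2$. Start with the empty word at a vertex $p$. Apply the moves $B_{o_i}$ for $i\ge2$ at $p$, those with $o_i<0$ first. There is at least one such move, and Lemma~\ref{lem:moves} remains true for the first one if the empty word is given span $-1$. The final span of $p$ is $o_1+3\ge1$. Just before a move with $o_i\ge0$, the span of $p$ is therefore greater than $o_i$, so the move is possible. The result is optimal.

\textbf{Case 2:} $g=1$ and all $o_i=0$. If $1\le\rho\le b$, start with $N(1,\dots,1)$ with $\rho$ vertices. If $\rho=0$ and $b\ge2$, start with the words $1234,\ 1234$. These give a torus with two boundary components of order zero, and all simple cycles of this graph have winding number zero. Add the missing boundary components by $B_0$. This move subdivides an edge without introducing a turn, and attaches a loop, so it preserves $\rho$.

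In the remaining cases some order is positive, say $o_1\ge1$. We apply $H_r$ at the first vertex of an optimal graph $\Gamma$ of genus $g-1$ with orders $o_1-4,o_2,\dots,o_b$. The word of this vertex has length $o_1$. So the move is possible for $r\le o_1+1$, and it gives an optimal graph with the required genus and orders.

\textbf{Case 3:} $g=1$. Here $\rho$ divides $o_1$. Take $r=\rho$. The resulting invariant is $\gcd(\rho,o_1,\dots,o_b)=\rho$.

\textbf{Case 4:} $g\ge2$. If $\eta$ is not orientable, take $\Gamma$ non-orientable, with $\rho=1$ if its genus is one, and take $r=1$. If $\eta$ is orientable, then $b\ge2$ and all orders are even. Take $\Gamma$ orientable, with $\rho=2$ if its genus is one, and take $r=2$. If all orders are divisible by $4$, then $r=4$ is also possible, and the two choices give both Arf invariants.
\end{proof}

\begin{proposition}\label{prop:onehole}
Let $(\Sigma,\eta)$ be as in Proposition~\ref{prop:optimal}(ii).
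\begin{enumerate}
\item If $g\ge2$, it has a word graph with a single vertex, of span $4g$.
\item For any two positive even integers with sum $4g$, it has a word graph with no blanks and with two vertices of these spans.
\end{enumerate}
\end{proposition}

\begin{proof}
The moves $H_2$ and $H_4$ apply to any word of length at least $3$, and they give different Arf invariants. For (1), apply $g-1$ of them to $N(2)$.

For (2), suppose first that both spans are $2$ modulo $4$. Apply $g-1$ of these moves to the graph $123,\ 123$, which has $g=1$, $b=1$ and $\rho=0$. If both spans are divisible by $4$, apply $g-2$ of them to one of the graphs
\[12345,\ 12345\qquad\text{and}\qquad 12345,\ 34125 .\]
It remains to see that these two graphs have $b=1$, $g=2$ and different Arf invariants. For $k\le4$, let $\gamma_k$ be the cycle formed by the edges $k$ and $5$. Their intersection numbers modulo $2$ can be read off after contracting the edge $5$. In the first graph all $w(\gamma_k)=0$ and any two of the $\gamma_k$ cross. This form is non-degenerate and has Arf invariant $1$. In the second graph all $w(\gamma_k)=\pm2$, and the pairs $(\gamma_1,\gamma_2)$, $(\gamma_3,\gamma_4)$ form a symplectic basis. The Arf invariant is $0$.
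\end{proof}

The next lemma distributes a large angle over several vertices. The inserted edges are nearly massless objects, as in \cite{BPPW22}.

\begin{lemma}\label{lem:split}
Let $\eps\ge0$. Suppose that $(\Sigma,\eta)$, with a possibly smaller set of stops, has a flat structure and positive integers $d_p$ such that
\[\theta_p\le1+d_p\eps\quad\text{for all }p,\qquad \sum_{p\in\partial_i}d_p=m_i\quad\text{for all }i .\]
Then $\gldim\W(\Sigma,M,\eta)\le1+\eps$.
\end{lemma}

\begin{proof}
We use induction on $\sum(d_p-1)$. If all $d_p=1$, apply Lemma~\ref{lem:angle}. Otherwise choose $p$ with $d_p\ge2$. After a rotation, no saddle connection is horizontal and $\psi:=\alpha_p+\eps$ is not an integer.

Write the word of $p$ as $uv$, where $u$ ends with the slot $\lfloor\psi\rfloor$; append blanks if this slot lies beyond the last letter. Apply $S$, obtaining vertices $p'$ and $p''$ with words $ue$ and $ev$. Keep the old slot numbers and the old values of $Z$, and put
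\[Z(e)=t\exp\big(\pi\ii(\psi-\lfloor\psi\rfloor)\big),\qquad t>0 .\]
The final chain of $p'$ and the initial chain of $p''$ consist of $e$ alone. So $\beta_{p'}=\psi+1$ and $\alpha_{p''}=\psi$. If $v$ is empty, then also $\beta_{p''}=\psi$.

Every other chain is an old chain, possibly with $e$ inserted somewhere after its first term. By Lemma~\ref{lem:chain}, the corresponding extreme direction tends to its old value as $t\to0$. Therefore $\theta_{p'}$ tends to $1+\eps$, the angle $\theta_{p''}$ tends to $\theta_p-\eps$ or is zero, and all other angles tend to their old values.

Put $d_{p'}=1$ and $d_{p''}=d_p-1$. For every $\eps'>\eps$ and small $t$, the new flat structure satisfies the hypothesis with $\eps'$. By induction, $\gldim\W\le1+\eps'$.
\end{proof}

One case needs flat structures of a different kind.

\begin{proposition}\label{prop:polygon}
Let $(\Sigma,\eta)$ be as in Proposition~\ref{prop:optimal}(ii), and suppose that $m$ does not divide $2g-1$. Then $\gldim\W\le1+\eps$, where $\eps=(4g-2)/m$.
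\end{proposition}

\begin{proof}
Let $F$ be a compact translation surface with polygonal boundary and no interior cone points. Attach a half-plane along each side, and an infinite sequence of half-planes along each of the remaining free half-lines. This gives a flat structure whose vertices are the corners of $F$. A geodesic that leaves $F$ never returns, so the $\theta_p$ are the corner angles of $F$.

\textbf{Case 1:} $g\ne2$, or $g=2$ and the Arf invariant is $1$. There is a closed translation surface of genus $g$ with the same invariants as $\eta$ and a single cone point, of angle $4g-2$. For $g=1$ it is a flat torus with a marked point. For $g\ge2$ it exists by \cite{KZ03}: the stratum $\mathcal H(2g-2)$ contains both spin parities if $g\ge3$, and $\mathcal H(2)$ has odd parity.

Glue $m$ infinite sectors of angle $\eps$ and $m$ half-strips $[0,1]\times[0,\infty)$ alternately, in a cycle, along their infinite sides. The result $U$ is a half-open annulus whose boundary has $m$ corners of angle $1+\eps$. Its sides develop to the vectors $1,\zeta,\dots,\zeta^{m-1}$, where
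\[\zeta=\exp\big(2\pi\ii(2g-1)/m\big).\]
We have $\zeta^m=1$ and $\zeta\neq1$, so these vectors add up to zero and $U$ has trivial holonomy. The developing map $U\to\C$ is proper, since it is proper on each piece. Over the complement of a large disc it is a connected covering of degree $2g-1$. Thus, outside a compact annulus, $U$ is isometric to a cone of angle $4g-2$ with a disc around the apex removed.

Rescale this compact annulus and substitute it for a small disc around the cone point of the closed surface. We get a surface $F$ of the required type with all $\theta_p=1+\eps$. Now apply Lemma~\ref{lem:angle}.

\textbf{Case 2:} $g=2$ and the Arf invariant is $0$. Here $\eps=6/m$ and $m\ne1,3$. If $m$ is even, take the graph of Proposition~\ref{prop:onehole}(2) with spans $4,4$ and all $Z(e)=\ii$. Apply Lemma~\ref{lem:split} with both $d_p=m/2$.

Let $m\ge5$ be odd. Take two flat tori with horizontal slits $[0,2]$ and $[0,l]$, where $l\in\{1,2\}$. Glue the lower bank of the second slit to the part $[0,l]$ of the upper bank of the first. The resulting surface has genus $2$, one boundary component, and Arf invariant $1+1=0$. For $l=1$ its corners have angles $4,3,2$. For $l=2$ we declare the midpoint of one side to be a corner, and the angles are $4,1,4$.

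In both cases the boundary develops to a degenerate triangle, with the corner of odd angle in the middle. Move this corner slightly up or down. Explicitly, add to $dz$ a small real multiple of $\ii\,dh$, where $h$ is piecewise linear, affine on each side, equal to $1$ at this corner and equal to $0$ at the other two. The odd angle changes in one direction, which we may choose, and both even angles change in the other. We can therefore obtain non-integral angles with integer parts $3,1,3$ if $l=2$, and $4,2,2$ if $l=1$.

The group $\mathrm{GL}_2^+(\R)$ preserves these integer parts, and it acts transitively on triangles of a given orientation. Hence every triple of non-integral angles with these integer parts and with sum $9$ occurs. For $m\ge7$ take the angles
\[1+\tfrac{m-1}2\eps,\qquad 1+\eps,\qquad 1+\tfrac{m-1}2\eps .\]
For $m=5$ take $1+3\eps=23/5$ and twice $1+\eps=11/5$. Lemma~\ref{lem:split} completes the proof.
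\end{proof}

\subsection{Proof of the formula for the global dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We begin with the lower bounds. By Theorem~\ref{thm:HKK} and Lemma~\ref{lem:angle}, it suffices to bound $\max_p\theta_p$ from below for every flat structure.

By \eqref{eq:boundary} and Lemma~\ref{lem:average} with $a=0$, we have $\sum_{p\in\partial_i}\theta_p\ge n_i$ for all $i$. Hence $\max\theta_p\ge\mu$ in all cases.

In case (1), the number $\mu=1+(4g-2)/m$ is an odd integer. The spans of a word graph add up to $m\mu+E_1$. If they were all at most $\mu$, there would be no blanks and all spans would equal $\mu$. This contradicts Lemma~\ref{lem:obstruction}(1). So $\sum_p(\Theta_p-\mu)_+\ge1$ for every word graph. Lemma~\ref{lem:average} gives $\sum_p(\theta_p-\mu)_+\ge1$, and hence $\max\theta_p\ge\mu+1/m$.

In case (2), Lemmas~\ref{lem:obstruction}(2) and~\ref{lem:average} give $\sum_p(\theta_p-1)_+\ge\rho+b$. Hence $\max\theta_p\ge1+(\rho+b)/m$. If $m=1$, every word graph is the word $xyxy$ with some blanks inserted. Then $w(x)\ne0$ by \eqref{eq:turn}, so there is no flat structure with $\rho=0$.

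For the upper bounds, write the asserted value as $1+\eps$. A word graph with all $Z(e)=\ii$ has $\theta_p=\Theta_p$ by Lemma~\ref{lem:chain}. By Proposition~\ref{prop:optimal}, the following cases are exhaustive.

\textbf{Case 1:} there is an optimal word graph. Since $1+\eps\ge\mu$, its spans satisfy
\[(o_i+3)_+=(1+n_i-m_i)_+\le1+m_i\eps .\]
Lemma~\ref{lem:split} applies, with $d_p=m_i$ for the vertex on $\partial_i$.

\textbf{Case 2:} $g=1$, all $o_i=0$ and $\rho>b$. Here $m_i\eps\ge2$ for all $i$, and $b<\rho\le m\eps-b$. So there are real numbers $r_i\in[1,m_i\eps-1]$ with sum $\rho$. Choose non-integers $t_1,\dots,t_{b+1}$ with $t_{i+1}=t_i+r_i$, and put $c_i=\lfloor t_{i+1}\rfloor-\lfloor t_i\rfloor$. These are positive integers with sum $\rho$. On $N(c_1,\dots,c_b)$ put
\[Z(x_i)=Z(y_i)=\exp\big(\pi\ii(t_i-\lfloor t_i\rfloor)\big).\]
The edges at the $i$-th vertex have directions $t_i$, $t_i+1$, $t_{i+1}+1$ and $t_{i+1}+2$. Consecutive directions differ by at least $1$. By Lemma~\ref{lem:chain}, the angle at this vertex is $r_i+2\le1+m_i\eps$. Again Lemma~\ref{lem:split} applies.

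\textbf{Case 3:} $(\Sigma,\eta)$ is as in Proposition~\ref{prop:optimal}(ii). If $m$ does not divide $2g-1$, use Proposition~\ref{prop:polygon}. If $m$ divides $2g-1$ and $g=1$, we are in the case without stability conditions. If $m$ divides $2g-1$ and $g\ge2$, then $\eps=(4g-1)/m$. Proposition~\ref{prop:onehole}(1) gives a single vertex of span $4g=1+m\eps$, and Lemma~\ref{lem:split} applies.
\end{proof}

\section{Global dimension of the category versus global dimension of algebras}

To a word graph $\Gamma$ we attach the quiver whose vertices are the letters and whose arrows are the inner corners. Let $A_\Gamma$ be the graded gentle algebra on this quiver in which two arrows have non-zero product exactly when they are consecutive in a word. An arrow with $k$ blanks has degree $1+k$. The top degree of $A_\Gamma$ is then $\max_p\Theta_p$.

Let $\Lambda_\Gamma$ be the Koszul dual of $A_\Gamma$. It is the graded gentle algebra on the opposite quiver whose relations are the products of consecutive arrows of a word. An arrow with $k$ blanks has degree $-k$ in $\Lambda_\Gamma$.

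\begin{lemma}\label{lem:tilting}
The category $\W$ has a tilting object whose endomorphism algebra has global dimension at most $D$ if and only if there is a word graph of type $(\Sigma,M,\eta)$ with no blanks and all spans at most $D$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a word graph of this type. Put all $Z(e)=\ii$, and grade the edges to have phase $1/2$. They form a full formal arc system in the sense of \cite{HKK17}. So they generate $\W$, and their derived endomorphism algebra is $A_\Gamma$ with zero differential. By Koszul duality for graded gentle algebras \cite{LP20,OPS18}, there is an equivalence $\W\simeq\per(\Lambda_\Gamma)$ taking the edges to the simple modules. If there are no blanks, $\Lambda_\Gamma$ is an ordinary algebra. Its global dimension is the top degree $\max\Theta_p$ of its Ext algebra $A_\Gamma$.

Conversely, let $\Lambda$ be the endomorphism algebra of a basic tilting object, of global dimension at most $D$. Then $\W\simeq D^b(\operatorname{mod}\Lambda)$. Giving every simple module central charge $\ii$ defines a stability condition. By Theorem~\ref{thm:HKK} it comes from a flat structure whose saddle connections are all vertical. So the simple modules are the edges of a word graph $\Gamma$. The algebra $\Lambda$ is the Koszul dual of the derived endomorphism algebra of its simple modules, so $\Lambda\cong\Lambda_\Gamma$. As $\Lambda$ is concentrated in degree zero, $\Gamma$ has no blanks, and $\max\Theta_p\le D$.
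\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that there is a graph as in Lemma~\ref{lem:tilting}. By \eqref{eq:boundary}, the spans on $\partial_i$ add up to $n_i$, which gives (a).

If (b) fails, then either there is a single vertex, of span $4g-1$, or all spans equal the odd number $D$. Both contradict Lemma~\ref{lem:obstruction}(1).

In the situation of (c), let $l_i$ be the number of vertices of span zero on $\partial_i$. Then $m_i-l_i\ge\lceil n_i/D\rceil$ and $\sum_{p\in\partial_i}(\Theta_p-1)_+=2+l_i$. Lemma~\ref{lem:obstruction}(2) gives $\rho\le b+\sum l_i$, and (c) follows.

Now assume (a), (b) and (c). The move $S$ increases the sum of the spans by one, and the word may be cut anywhere. Hence:
\begin{itemize}
\item[$(*)$] a word of span $\Theta$ with no blanks can be split into $j$ words of span at most $D$ with no blanks, provided that $\Theta-1\le j(D-1)$.
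\end{itemize}

\textbf{Case 1:} there is an optimal word graph. Remove all its blanks by the move $L$; this keeps the old spans. If $o_i\ge-3$, then $E_i$ was zero, so $\partial_i$ still has one vertex, of span $n_i-m_i+1$. By (a) and $(*)$ we can split it into $m_i$ vertices. If $o_i<-3$, then $E_i$ was $-o_i-3$. So $\partial_i$ now has $-o_i-2=m_i-n_i$ vertices, all of span zero. As $n_i\ge0$, we can split one of them into $n_i+1$ vertices.

\textbf{Case 2:} $g=1$, all $o_i=0$ and $\rho>b$. By (a) and (c) there are integers $l_i$ with
\[0\le l_i\le m_i-\lceil n_i/D\rceil,\qquad \sum l_i=\rho-b .\]
Remove the blanks of $N(l_1+1,\dots,l_b+1)$ by the move $L$. Then $\partial_i$ has $l_i$ vertices of span zero and one of span $l_i+3$. Since $m_i+2=n_i\le D(m_i-l_i)$, we can split the last one into $m_i-l_i$ vertices by $(*)$.

\textbf{Case 3:} $(\Sigma,\eta)$ is as in Proposition~\ref{prop:optimal}(ii). Put $\kappa=4g-2$ and $d=D-1$. By (a) and (b), we have $m\ge2$ and $\kappa\le md$, with strict inequality if $d$ is even. Let $a$ be the largest odd integer not exceeding $\min\{d,\kappa\}$. If $d\ge\kappa$, then $\kappa-a=1$. Otherwise $a=d$ for odd $d$, and $a=d-1$ for even $d$. In each case
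\[1\le a\le d,\qquad 1\le\kappa-a\le(m-1)d .\]
Take the graph of Proposition~\ref{prop:onehole}(2) with spans $a+1$ and $\kappa-a+1$. Split its second vertex into $m-1$ vertices by $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tilting}]
Since $\W$ is smooth, the endomorphism algebra of any tilting object has finite global dimension. So (1) is Theorem~\ref{thm:main2} for large $D$.

For (2), the algebras derived equivalent to $A$ are the endomorphism algebras of tilting objects of $\W$. The least $D$ satisfying (a) is $\lceil\mu\rceil$. If $g\ge2$, condition (b) excludes this value exactly when $b=1$, the line field is orientable and $\mu$ is an odd integer. This is case (1) of Theorem~\ref{thm:main1}, and there $D=\mu+1$ is allowed. If $g=b=1$ and the line field is orientable, then $m\ge2$ by (1). So $\mu=1+2/m$ is not an odd integer, and (b) imposes nothing further.
\end{proof}

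\section{Examples and remarks}

Table~\ref{table} lists some word graphs and the dimensions of their categories. The last column gives the least global dimension of the endomorphism algebra of a tilting object. The first three rows are the three tori in the tables of examples of \cite{CES25}. The other rows are discussed below.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
words & $(g,b,m)$ & $\uSdim$ & $\gldim$ & algebras\\ \hline
$123,\ 123$ & $(1,1,2)$ & $2$ & $2$ & $2$\\
$1234,\ 1234$ & $(1,2,2)$ & $3$ & $3$ & $3$\\
$xyxy$ & $(1,1,1)$ & $3$ & $3$ & $3$\\ \hline
$xy\,\bl^{\rho-1}xy$, \ $\rho\ge2$ & $(1,1,1)$ & $3$ & $\rho+2$ & none\\
$xye_1\cdots e_{m-1}xy,\ e_1,\dots,e_{m-1}$ & $(1,1,m)$ & $1+2/m$ & $2+1/m$ & $m+2$\\
$12e,\ e345,\ 12345$ & $(2,1,3)$ & $3$ & $10/3$ & $4$\\ \hline
\end{tabular}
\medskip
\caption{Examples}\label{table}
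\end{table}

\begin{example}\label{ex:two}
Consider a torus with one boundary component, one stop and $\rho\ge1$. Its Fukaya category has Grothendieck group of rank two and upper Serre dimension $3$. By Theorem~\ref{thm:main1}(2), its global dimension is $\rho+2$.

One can see directly that the difference is unbounded. Every word graph of this type consists of two loops, whose winding numbers are non-zero multiples of $\rho$. So every stability condition has a stable object with a self-extension of degree at least $\rho+1$.
\end{example}

\begin{example}
Take an oriented cycle of length $m+1$ and double one arrow. Follow the path of length $m+2$ that starts with one copy of the doubled arrow, goes round the cycle, and ends with the other copy. Declare the product of any two consecutive arrows of this path to be zero. This is the algebra $\Lambda_\Gamma$ of the fifth row, for which $\rho=m$.

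As $m$ grows, its upper Serre dimension tends to $1$. The global dimension of its derived category stays above $2$, and every algebra derived equivalent to it has global dimension at least $m+2$. For $m=2$ the algebra has three vertices, and the three numbers are $2$, $5/2$ and $4$.
\end{example}

\begin{example}\label{ex:directed}
The graph in the last row is obtained from $12345,\ 12345$ by the move $S$. So its line field is orientable, and $m=3=2g-1$. The algebra $\Lambda_\Gamma$ has six vertices and nine arrows. Its quiver has no oriented cycles, because all three words are increasing for the order $1<2<e<3<4<5$. Its derived category therefore has a full strong exceptional collection. By Theorem~\ref{thm:main1}(1), this category has $\uSdim=3$ and $\gldim=10/3$.
\end{example}

\begin{remark}
Lemma~\ref{lem:split} involves a limit in which the masses of some objects tend to zero. Our proof therefore does not decide in general whether the infimum defining $\gldim\W$ is attained.
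\end{remark}

\end{document}
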